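\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hE}{\widehat{E}}
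\newcommand{\ev}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title[Jumping multiplicities via the jumping divisor]{Jumping multiplicities of normal surface singularities via line bundles on the jumping divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koltai, L\'aszl\'o and N\'emethi proved that the jumping multiplicities $m(c)$, $c>0$, of an antinef cycle on a resolution of a normal surface singularity are determined by the cycle and the resolution graph. They also identified those in the first unit interval with a Hodge spectrum. We derive these results, and the value of $m(0)$, from one elementary lemma about line bundles on a nodal curve. No vanishing theorem of Grauert--Riemenschneider type and no formula for the spectrum is quoted.

The spectral identity is obtained for every link. At the endpoint $c=1$ its twisted form requires the dual local system, as an example shows.
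\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:\tX\to X$ be a good resolution of a complex normal surface singularity $(X,o)$, with exceptional curve $E=\bigcup_vE_v$ and anticanonical cycle $Z_K=\sum_vk_vE_v$. Let $F=\sum_vm_vE_v$ be a nonzero integral antinef cycle, for instance the cycle of an $\mathfrak m_{X,o}$--primary ideal resolved by $\phi$. For $c\in\R$ and $0<\ev\ll1$ put
$$L(c)=\lfloor Z_K+cF\rfloor,\qquad \Delta_c=\{Z_K+cF\},\qquad D_c=L(c)-L(c-\ev).$$
The cycle $D_c$ is the {\it jumping divisor}. The {\it multiplier ideals} and the {\it jumping multiplicities} are
$$\fI(c)=(\phi_*\cO_{\tX}(-L(c)))_o\subset\cO_{X,o},\qquad m(c)=\dim\,\fI(c-\ev)/\fI(c).$$
Following \cite{KLN}, set $\fh^0=h^0(\cO_{D_0}(K_{\tX}+L(0)))$, $m^*(0)=m(0)-\fh^0$, and $m^*(c)=m(c)$ for $c>0$.

The main result of Koltai, L\'aszl\'o and N\'emethi \cite{KLN} has three parts.

\vspace{2mm}

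\noindent{\bf (A)} \ For every $(X,o)$, every $F$ and every $c\geq0$,
$$m^*(c)=(D_c,\Delta_c)-c\,(D_c,F)-\chi(\cO_{D_c}).$$
Thus $m(c)$, $c>0$, depends only on $F$ and the resolution graph.

\vspace{2mm}

\noindent{\bf (B)} \ The sum $\sum_{c\in[0,1)}m^*(c)t^c$ equals an explicit sum over the vertices and edges of the graph, the {\it topological spectrum}.

\vspace{2mm}

\noindent{\bf (C)} \ If $F$ is the cycle of a function $f$ with an isolated singularity, the numbers $m^*(c)$, $c\in[0,1]$, are multiplicities in a Hodge spectrum of $f$. This is the ordinary spectrum if $Z_K$ is integral, and a spectrum twisted by a local system $\bV$ if the link is a rational homology sphere.

\vspace{2mm}

We reprove these as Theorems \ref{th:A}, \ref{th:B} and \ref{th:C}, and we remove the restriction on the link in (C). Two statements of \cite{KLN} have to be corrected on the way. In the twisted form of (C), the coefficient at $c=1$ must be taken from the dual of $\bV$ (Example \ref{ex:end}). If the graph has cycles, the criterion for $\fh^0=1$ must be tested on all of $E$ (Remark \ref{rem:cycle}). The separate results of \cite{KLN} on $c<0$ are not treated here.

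In \cite{KLN}, part (A) is deduced from a computation of the Hilbert function. That computation splits $L(c)$ into its positive and negative parts, passes through the geometric genus, and quotes two vanishing theorems; the value $c=0$ is handled separately. Part (C) then follows by comparing (B) with the formula of N\'emethi and Steenbrink \cite{NS} for the spectrum with coefficients in a mixed Hodge module.

The shortest route to formulae like (A) that we know of restricts to $D_c$ and quotes the local vanishing theorem; see \cite[Proposition 2.7]{Budur} and \cite[Theorem 4.1]{AADG}, and compare \cite{AN,Pande}. For smooth $X$, part (C) is due to Budur \cite{Budur}, who used the motivic Milnor fibre \cite{DL}. Budur and Saito \cite{BS} approached it through the $V$--filtration, whose relation to multiplier modules on singular varieties is studied in \cite{Dirks}.

Our proof rests on Lemma \ref{lem:key}, which computes $h^0$ and $h^1$ of all line bundles of one particular multidegree on the reduced curve $D_c$. It is used twice.

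\vspace{2mm}

{\bf (i)} \ The graded pieces of the filtration $\{\cO_{\tX}(-L(c))\}_c$ are Serre duals of such bundles. The lemma, applied at the parameters beyond $c$, proves the vanishing needed at $c$. Applied at $c$ itself, it gives (A), including $c=0$. The sum in (B) is Riemann--Roch on $D_c$, written component by component.

\vspace{2mm}

{\bf (ii)} \ The relevant Hodge pieces of the Milnor cohomology are cohomology groups of bundles of the same multidegree. This gives (C) directly, without (B), \cite{NS}, motivic integration or $V$--filtrations.

\vspace{2mm}

The ingredients have precedents. The degrees on $D_c$ are computed, for rational singularities, in \cite[\S3]{AADG}. Serre duality on $D_0$ and the propagation of zeros along it are used in \cite[\S3.3]{KLN} for the single value $c=0$. Proving vanishing on a surface by filtering and applying formal functions is classical, see \cite{Laufer} and \cite[Theorem 10.4]{Kollar}. There one has to construct a suitable sequence of cycles, one curve at a time. The simplification here is that the cycles $L(c)$ can serve as the sequence, so that the vanishing and the formula come from the same computation. The eigensheaves in (ii) are those of \cite{Esnault} and \cite[\S3]{EV}, and they also appear in \cite{Budur}.

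For (A) and (B) we use Riemann--Roch and Serre duality on curves, and the theorem on formal functions. For (C) we also use Steenbrink's construction of the Hodge filtration, recalled in \ref{p:St}.

\section{Preliminaries}

\subsection{Notation for the resolution}

\begin{para}\label{p:not}
Let $\Gamma$ be the dual graph of $\phi$. It has vertex set $\cV$ and one edge for each double point of $E$. Let $g_v$ be the genus of $E_v$. The rational cycle $Z_K$ is defined by $(Z_K,E_v)=-(K_{\tX},E_v)=E_v^2+2-2g_v$. For a cycle $l$ put $\chi(l)=(Z_K-l,l)/2$. Then $\chi(l+l')=\chi(l)+\chi(l')-(l,l')$, and $\chi(l)=\chi(\cO_l)$ if $l$ is integral and effective.

That $F$ is antinef means that $r_v:=-(F,E_v)\geq0$ for all $v$. Since $E$ is connected and the intersection form is negative definite, every $m_v$ and at least one $r_v$ is positive.

The divisor $D_c$ is the reduced sum of those $E_v$ for which $k_v+cm_v\in\Z$. The cycle $\Delta_c$ is effective, and its support consists of exactly the remaining components. Both depend only on $c$ modulo $\Z$. A bounded interval contains only finitely many $c$ with $D_c\neq0$, and these are rational. If $D_c=0$, all cohomology groups on $D_c$ are zero.
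\end{para}

\begin{para}
We use the theorem on formal functions (see \cite[I.8]{BHPV}) in the following form. For a line bundle $\cF$ on $\tX$ and $i>0$,
\begin{equation}\label{eq:formal}
(R^i\phi_*\cF)_o=\varprojlim_Z\,H^i(Z,\cF|_Z),
\end{equation}
where $Z$ runs over any cofinal family of effective cycles supported on $E$. In particular $R^2\phi_*\cF=0$.
\end{para}

\subsection{Line bundles on the jumping divisor}

\begin{para}
Let $c\geq0$. For $E_v\subset D_c$ put
$$R_v(c)=(\Delta_c,E_v)+c\,r_v.$$
Both summands are nonnegative, because $E_v$ is not in the support of $\Delta_c$. We say that a line bundle on $D_c$ is {\it of type $c$} if it has degree $-R_v(c)$ on each $E_v\subset D_c$. Define
\begin{equation}\label{eq:tau}
\begin{split}
\tau(c)&=\sum_{E_v\subset D_c}\big(R_v(c)+g_v-1\big)+\#\{\text{double points of }D_c\}\\
&=(D_c,\Delta_c)-c\,(D_c,F)-\chi(\cO_{D_c}).
\end{split}
\end{equation}
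\end{para}

\begin{lemma}\label{lem:key}
Let $c\geq0$ and let $\cN$ be a line bundle of type $c$. Then

(a) $h^1(\cN)-h^0(\cN)=\tau(c)$;

(b) $h^0(\cN)=0$, unless $c=0$, $D_0=E$ and $\cN\simeq\cO_E$, in which case $h^0(\cN)=1$.
\end{lemma}

\begin{proof}
Part (a) is the Riemann--Roch formula $\chi(\cN)=\deg\cN+\chi(\cO_{D_c})$.

For (b), let $u$ be a section which is not identically zero on a connected component $D$ of $D_c$. All degrees are $\leq0$, so on each $E_v$ the section $u$ vanishes either everywhere or nowhere. As $D$ is connected, $u$ vanishes nowhere on $D$. Hence $\cN|_D$ is trivial, and $(\Delta_c,E_v)=c\,r_v=0$ for all $E_v\subset D$. The equalities $(\Delta_c,E_v)=0$ show that $D$ meets no other component of $E$, so $D=E$. Since some $r_v$ is positive, $c=0$.
\end{proof}

\section{Jumping multiplicities and Serre duality}

\subsection{The formula for $c\geq0$}

\begin{theorem}[{cf.\ \cite[\S3.3]{KLN}}]\label{th:A}
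For every $c\geq0$,
$$m^*(c)=\tau(c)=\chi(L(c))-\chi(L(c-\ev)).$$
Moreover, $\fh^0=1$ if $Z_K$ is integral and $\cO_E(K_{\tX}+Z_K)$ is trivial, and $\fh^0=0$ otherwise.
\end{theorem}

\begin{proof}
The bundle $\cN_c=\cO_{D_c}(K_{\tX}+L(c))$ is of type $c$, since $K_{\tX}+L(c)$ is numerically equivalent to $cF-\Delta_c$. As $\fh^0=h^0(\cN_0)$, the last assertion is Lemma \ref{lem:key}(b). Consider the exact sequence
\begin{equation}\label{eq:seq}
0\to\cO_{\tX}(-L(c))\to\cO_{\tX}(-L(c-\ev))\to\cQ_c\to0 .
\end{equation}
By adjunction, $\cQ_c=\cO_{D_c}(D_c-L(c))=\omega_{D_c}\otimes\cN_c^{-1}$. So Serre duality gives $h^i(\cQ_c)=h^{1-i}(\cN_c)$, and Lemma \ref{lem:key}(b) gives $H^1(\cQ_c)=0$ for all $c>0$.

Now fix $c\geq0$. For $b>c$, the sheaf $\cO_{\tX}(-L(c))/\cO_{\tX}(-L(b))$ is an iterated extension of finitely many sheaves $\cQ_{c'}$ with $c<c'\leq b$. Hence its $H^1$ is zero. The cycles $L(b)-L(c)$ are cofinal because all $m_v>0$, so (\ref{eq:formal}) yields
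\begin{equation}\label{eq:van}
R^1\phi_*\cO_{\tX}(-L(c))=0 .
\end{equation}
Therefore (\ref{eq:seq}) gives $\fI(c-\ev)/\fI(c)\simeq H^0(\cQ_c)$, and by Lemma \ref{lem:key}(a)
$$m(c)=h^1(\cN_c)=\tau(c)+h^0(\cN_c).$$
The last term is $0$ for $c>0$ and $\fh^0$ for $c=0$. Thus $m^*(c)=\tau(c)$. Finally,
$$\tau(c)=\chi(\cQ_c)=\chi(D_c)-(D_c,L(c-\ev))=\chi(L(c))-\chi(L(c-\ev)).\qedhere$$
\end{proof}

\subsection{Some consequences}

The remaining formulae for $c\geq0$ now follow quickly. Write $p_g=\dim\,(R^1\phi_*\cO_{\tX})_o$.

\begin{corollary}[{cf.\ \cite[\S3.3]{KLN}}]
For $c\geq0$ one has
$$\dim\cO_{X,o}/\fI(c)=\chi(L(c))+p_g,\qquad m(c+1)=m^*(c)-(D_c,F).$$
In particular, $\sum_{c\leq0}m(c)=\chi(\lfloor Z_K\rfloor)+p_g$ and $\sum_{0<c\leq1}m(c)=\chi(-F)+(\{Z_K\},F)$, and
$$\sum_{c\geq0}m(c)t^c=\fh^0+\sum_{c\in[0,1)}t^c\Big(\frac{m^*(c)}{1-t}-\frac{(D_c,F)\,t}{(1-t)^2}\Big).$$
\end{corollary}

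\begin{proof}
The two sides of the first identity are right continuous step functions with the same jumps for $c>0$. So we may take $c$ so large that $L(c)>0$. Then (\ref{eq:van}) and the sequence $0\to\cO_{\tX}(-L(c))\to\cO_{\tX}\to\cO_{L(c)}\to0$ give $\dim\cO_{X,o}/\fI(c)=h^0(\cO_{L(c)})$ and $p_g=h^1(\cO_{L(c)})$, as required. The second identity follows from (\ref{eq:tau}) and the periodicity of $D_c$ and $\Delta_c$.

The two finite sums come from the first identity at $c=0$ and $c=1$, since $L(1)=L(0)+F$. The series comes from the second identity.
\end{proof}

\begin{remark}\label{rem:cycle}
The criterion for $\fh^0=1$ in \cite[Lemma 3.3.2]{KLN} asks for triviality only on each $E_v$. This is equivalent to ours when $\Gamma$ is a tree, but not in general.

Let $A$ be a triangle of rational curves with self-intersections $-3,-2,-2$ on a smooth surface. Plumb a rational $(-2)$--curve $B$ to a neighbourhood of $A$, at a smooth point $p$ of $A$ lying on the $(-3)$--curve. The configuration is negative definite, and $Z_K=2A+B$. The bundle $\cO_{\tX}(K_{\tX}+Z_K)$ is trivial on each component. Its restriction to $A$ is $\cO_A(A)\otimes\cO_A(p)$, which runs through $\mathrm{Pic}^0(A)\simeq\C^*$ as $p$ moves. So $\fh^0=0$ for general $p$.
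\end{remark}

\section{Jumping multiplicities and the topological spectrum}

\subsection{The sum over vertices and edges}

\begin{para}\label{p:arrows}
We recall the definition from \cite[\S4]{KLN}. Attach $r_v$ arrows to each vertex $v$, and let $\cA$ be the set of arrows. For $a\in\cA$ put $m_a=1$ and $k_a=0$. For $w\in\cV\cup\cA$ put $\beta_w=\{-k_w\}$. For $v\in\cV$ and an integer $0\leq s<m_v$, let
$$R^s_v=\sum_w\Big\{-\beta_w+m_w\,\frac{s+\beta_v}{m_v}\Big\},$$
with one term for each edge or arrow joining $v$ to $w$.

For an edge $e$ with ends $v,w\in\cV$ let $m_e=\gcd(m_v,m_w)$. Since $m_v/m_e$ and $m_w/m_e$ are coprime, the system
\begin{equation}\label{eq:sys}
\{m_v\gamma/m_e\}=\beta_v,\qquad\{m_w\gamma/m_e\}=\beta_w
\end{equation}
has at most one solution $\gamma=\gamma_e\in[0,1)$. Omitting the edges for which there is none, set
$$TSp^\beta_{[0,1)}=\sum_{v\in\cV}\sum_{s=0}^{m_v-1}(R^s_v+g_v-1)\,t^{(s+\beta_v)/m_v}+\sum_e\sum_{s=0}^{m_e-1}t^{(s+\gamma_e)/m_e}.$$
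\end{para}

\begin{theorem}[{\cite[Theorem 4.2.3]{KLN}}]\label{th:B}
$\sum_{c\in[0,1)}m^*(c)t^c=TSp^\beta_{[0,1)}$.
\end{theorem}

\begin{proof}
We read off the coefficient of $t^c$ on the right. A vertex $v$ contributes exactly when $\{cm_v\}=\beta_v$, that is, when $E_v\subset D_c$. In that case $s=\lfloor cm_v\rfloor$ and $R^s_v=\sum_w\{k_w+cm_w\}=R_v(c)$. An edge contributes $1$ exactly when $\{cm_e\}$ solves (\ref{eq:sys}). This says that $\{cm_v\}=\beta_v$ and $\{cm_w\}=\beta_w$, that is, the edge is a double point of $D_c$. So the coefficient is the first line of (\ref{eq:tau}), and Theorem \ref{th:A} applies.
\end{proof}

\section{Jumping multiplicities and the Milnor fibre}

\subsection{The spectrum with coefficients in a local system}

\begin{para}
Let $f:(X,o)\to(\C,0)$ have reduced zero set $C$. Assume that $\phi$ is a good embedded resolution of $C$ and that $\mathrm{div}(f\circ\phi)=F+\tC$, where $\tC$ is the strict transform. Then $(\tC,E_v)=r_v$, so we may denote the branches of $\tC$ by $E_a$, $a\in\cA$. As before, $m_a=1$ and $k_a=0$. Let $\mu_w$ be a positive meridian of $E_w$, and write $\be(x)=\exp(2\pi ix)$.

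Let $\bV$ be a rank one local system on $X\setminus\{o\}$ whose monodromy character $\rho$ has finite order $n$ and satisfies
\begin{equation}\label{eq:rho}
\rho(\mu_v)=\be(-k_v)\qquad\text{for all }v\in\cV.
\end{equation}
Such a $\bV$ always exists. Indeed, $H_1(X\setminus\{o\},\Z)$ is the direct sum of a free abelian group and the finite group generated by the $\mu_v$ with relations $\sum_{w\in\cV}(E_v,E_w)\mu_w=0$. The rule (\ref{eq:rho}) respects these relations because $(Z_K,E_v)\in\Z$.

If $Z_K$ is integral, one can take $\bV=\C$. If the link is a rational homology sphere, $\bV$ is unique, and it is the system $\bV_{[-Z_K]}$ of \cite[\S5.3]{KLN}.
\end{para}

\begin{para}\label{p:cover}
Let $q:(Y,o)\to(X,o)$ be the normal cyclic cover with group $G_\rho=H_1(X\setminus\{o\},\Z)/\ker\rho$. A loop acts on a cover by sending the initial point of a lift to its end point. Groups act on functions and on cohomology by pull-back. With these conventions $\bV$ is the $\rho^{-1}$--part of $q_*\C$ over $X\setminus\{o\}$.

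Let $X_\eta$ be the Milnor fibre of $f$, so that $Y_\eta=q^{-1}(X_\eta)$ is that of $f\circ q$. Then $H^*(X_\eta,\bV)$ is the $\rho^{-1}$--part of $H^*(Y_\eta,\C)$, and it inherits a Hodge filtration, with graded pieces $\Gr^p$. This is the structure written in \cite{KLN} as the cohomology of $i_o^*\psi_fj_*\bV$, because nearby cycles depend only on the restriction to $\{f\neq0\}$ and commute with finite direct images \cite[Theorem 2.14]{Saito}.

The spectrum of $f$ with coefficients in $\bV$ is $\sum_\alpha\sigma_\bV(\alpha)t^\alpha$, where
$$\sigma_\bV(\alpha)=\dim\Gr^{\lfloor\alpha\rfloor}H^1(X_\eta,\bV)_{\be(\alpha)}-\dim\Gr^{\lfloor\alpha\rfloor}H^0(X_\eta,\bV)_{\be(\alpha)}.$$
The subscript denotes an eigenspace of the semisimple part $T_s$ of the monodromy. As usual, this is the monodromy of the cohomology local system, which is inverse to pull-back by the geometric monodromy \cite[2.1 and 2.4]{DS}.
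\end{para}

\begin{theorem}[{cf.\ \cite[Corollaries 5.1.3 and 5.3.3]{KLN}}]\label{th:C}
For any $(X,o)$, $f$ and $\bV$ as above,
\begin{gather*}
m^*(c)=\sigma_\bV(c)\qquad\text{for }0\leq c<1,\\
m(1)=\sigma_{\bV^\vee}(1)=\sigma_\bV(1)+(D_0,\{Z_K\}-\{-Z_K\}).
\end{gather*}
In particular, if $Z_K$ is integral, then $\sum_{c\in[0,1]}m^*(c)t^c$ is the part of the ordinary spectrum of $f$ with exponents in $[0,1]$.
\end{theorem}

The proof is given in the next subsection.

\subsection{The semistable model}

\begin{para}\label{p:model}
Fix a rational $c\in[0,1)$. Choose an integer $N>0$ with $Nc\in\Z$ which is divisible by every $nm_v$. The group $G=G_\rho\times\langle\theta\rangle$, where $\theta(y,s)=(y,\be(1/N)s)$, acts on
$$Y_N=\{(y,s)\in Y\times\C\,:\,f(q(y))=s^N\}.$$
Let $\hX$ be the normalization of $\tX\times_XY_N$. The projection $\pi:\hX\to\tX$ is a finite $G$--cover, unramified outside $E\cup\tC$. The meridian $\mu_w$ corresponds to the element $([\mu_w],\theta^{m_w})\in G$. Put $\hE=\pi^{-1}(E)$ and $P=\pi^{-1}(E\cap\tC)$, both with the reduced structure.

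The ramification index over $E_w$ is the order of $([\mu_w],\theta^{m_w})$, which is $N/m_w$. Since $s^N=f$, the divisor of $s$ on $\hX$ is reduced. Over a smooth point of $E\cup\tC$, both $\hX$ and this divisor are smooth. Over a double point, $\hX$ is locally a toric surface whose reduced boundary is cut out by the monomial $s$, so it has an equation $z_1z_2=s^k$. Resolving these points minimally gives a $G$--equivariant semistable model of $Y_N$.
\end{para}

\begin{para}\label{p:St}
Steenbrink constructs the Hodge filtration on $H^*(Y_\eta,\C)$ from a semistable model \cite[\S\S2--3]{St77}, \cite[\S2]{St83}; see also \cite[\S4]{FL}. The space $\Gr^pH^{p+i}$ is the $i$-th cohomology of the sheaf of relative logarithmic $p$--forms, restricted to the exceptional divisor.

In relative dimension one, these sheaves are the structure sheaf ($p=0$) and the dualizing sheaf with simple poles on the strict transform ($p=1$). Contracting the rational chains over the points $z_1z_2=s^k$ does not change their cohomology. Thus $\Gr^1H^0=0$, and there are $G$--equivariant isomorphisms
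\begin{equation}\label{eq:St}
\begin{split}
\Gr^0H^i(Y_\eta,\C)&\simeq H^i(\hE,\cO_{\hE}),\\
\Gr^1H^1(Y_\eta,\C)&\simeq H^0(\hE,\omega_{\hE}(P))\simeq H^1(\hE,\cO_{\hE}(-P))^*,
\end{split}
\end{equation}
under which $T_s$ corresponds to $\theta^*$. (To check the direction, take $f$ homogeneous of degree $N$ on $\C^2$. Then $\theta$ multiplies the coordinates $y/s$ of the curve $f(y/s)=1$ by $\be(-1/N)$, which is inverse to the geometric monodromy.)

Let $\psi_c$ be the character of $G$ which equals $\rho^{-1}$ on $G_\rho$ and sends $\theta$ to $\be(c)$. By \ref{p:cover}, $H^*(X_\eta,\bV)_{\be(c)}$ is the $\psi_c$--part of $H^*(Y_\eta,\C)$. Likewise, $H^*(X_\eta,\bV^\vee)_1$ is its $\psi_0^{-1}$--part.
\end{para}

\begin{lemma}\label{lem:eigen}
(a) The $\psi_c$--part of $\pi_*\cO_{\hE}$ is a line bundle of type $c$ on $D_c$.

(b) The $\psi_0$--part of $\pi_*\cO_{\hE}(-P)$ is a line bundle of type $1$ on $D_1=D_0$.
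\end{lemma}

\begin{proof}
Let $\cL_c$ be the $\psi_c$--part of $\pi_*\cO_{\hX}$. For $w\in\cV\cup\cA$ put $\delta_w=\{k_w+cm_w\}$. Then $\psi_c(\mu_w)=\be(\delta_w)$ and $\sum_w\delta_wE_w=\Delta_c+c\,\tC$.

Since $\hX$ is normal, the local sections of $\cL_c$ are the locally bounded multivalued holomorphic functions off $E\cup\tC$ which are multiplied by $\be(\delta_w)$ along $\mu_w$. Let $x_w$ be local equations of the curves $E_w$ through a given point. The quotient of a section by $u=\prod_wx_w^{\delta_w}$ is single valued, and it has no poles because all $\delta_w<1$. Hence $\cL_c$ is a line bundle with local generator $u$. Taking $N$-th powers gives
$$\cL_c^{\otimes N}\simeq\cO_{\tX}(-N(\Delta_c+c\,\tC)).$$
So $\cL_c$ has degree $-R_v(c)$ on each $E_v\subset D_c$.

(a) Let $hu$ be a local section, with $h\in\cO_{\tX}$. If $\delta_v>0$, it always vanishes on $\pi^{-1}(E_v)$. If $\delta_v=0$, it vanishes there exactly when $h|_{E_v}=0$. So the $\psi_c$--part of the ideal of $\hE$ is $\cL_c(-D_c)$. Both $\pi_*$ and taking $\psi_c$--parts are exact, so the sheaf in question is $\cL_c|_{D_c}$.

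(b) For $c=0$, the generator $u$ is a unit at each point of $D_0\cap\tC$. Hence the sheaf in question is $\cL_0(-\tC)|_{D_0}$. Its degree on $E_v$ is $-R_v(0)-r_v=-R_v(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
For irrational $c$, both $m(c)$ and $\sigma_\bV(c)$ are zero. For rational $c\in[0,1)$, formula (\ref{eq:St}) and Lemma \ref{lem:eigen}(a) show that $\sigma_\bV(c)=h^1(\cN)-h^0(\cN)$ for a bundle $\cN$ of type $c$. This equals $\tau(c)=m^*(c)$, by Lemma \ref{lem:key} and Theorem \ref{th:A}.

The $\psi_0^{-1}$--part of a dual space is dual to the $\psi_0$--part. So (\ref{eq:St}) and Lemma \ref{lem:eigen}(b) show that $\sigma_{\bV^\vee}(1)=h^1(\cN)$ for a bundle $\cN$ of type $1$. By Lemma \ref{lem:key},
$$\sigma_{\bV^\vee}(1)=\tau(1)=(D_0,\{Z_K\})-(D_0,F)-\chi(\cO_{D_0}),$$
and this is $m(1)$ by Theorem \ref{th:A}.

The numbers $k_v$ enter the proof of the last display only through (\ref{eq:rho}) and the definitions of $D_c$ and $\Delta_c$. We may therefore replace $(\bV,k_v)$ by $(\bV^\vee,-k_v)$, which leaves $D_0$ unchanged. This gives $\sigma_\bV(1)=(D_0,\{-Z_K\})-(D_0,F)-\chi(\cO_{D_0})$, and the remaining equality follows.
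\end{proof}

\subsection{The endpoint $c=1$}

In \cite[Corollary 5.3.3]{KLN} the identity $m^*(c)=\sigma_\bV(c)$ is stated on the closed interval $[0,1]$. By Theorem \ref{th:C}, it holds at $c=1$ if and only if $(D_0,\{Z_K\})=(D_0,\{-Z_K\})$. This is so whenever $2Z_K$ is integral, but it can fail for rational singularities.

\begin{example}\label{ex:end}
Let $E$ consist of four rational $(-3)$--curves, with $E_0$ meeting each of the disjoint curves $E_1,E_2,E_3$ once. The singularity is rational with fundamental cycle $E$, so a general $f\in\mathfrak m_{X,o}$ has $F=E$ \cite{Artin}. Here
$$Z_K=E_0+\tfrac23(E_1+E_2+E_3),\qquad D_0=E_0,\qquad r_0=0.$$
Theorem \ref{th:A} gives $m^*(0)=m(1)=1$, while Theorem \ref{th:C} gives $\sigma_\bV(1)=0$.

The failure does not depend on sign conventions, and it can be seen without Hodge theory. The Milnor fibre is a union of four pairs of pants, one for each $E_v$. On each of them the geometric monodromy is isotopic to the identity, and it acts on the coefficients by $\rho(\mu_v)^{\pm1}$. This scalar is $1$ only for $v=0$. So the eigenvalue $1$ part of the cohomology has Euler characteristic $-1$, both for $\bV$ and for $\bV^\vee$. Hence $\sigma(0)+\sigma(1)=1$ for either system, whereas $m^*(0)+m(1)=2$.
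\end{example}

\end{document}
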